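\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,mathtools,hyperref}

\title[Duality detects complete intersections]{Duality of thick subcategories detects complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\del}{\partial}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\ot}{\otimes^{\mathsf{L}}}

\newtheorem{theorem}{Theorem}[section]
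\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\begin{document}

\begin{abstract}
Over a locally complete intersection ring, every thick subcategory of the bounded derived category is stable under Grothendieck duality; this is due to Stevenson and to Liu and Pollitz. We prove the converse for all commutative noetherian rings, answering a question of Stevenson. Over any local ring that is not complete intersection, we use the homotopy Lie algebra to construct a complex with finite length homology that does not finitely build its Matlis dual. We also prove a converse for singularity categories of rings with an embedded deformation.
\end{abstract}

\maketitle

\section*{Introduction}

Several homological properties of complete intersections are shared by no other local rings. Two examples are the polynomial growth of the Betti numbers of the residue field \cite{Gu}, and the proxy smallness of all complexes with finitely generated homology \cite{Po}. In this article we add a symmetry property to the list.

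Let $R$ be a commutative noetherian ring, and write $\D^f(R)$ for the derived category of complexes with finitely generated total homology. Call a thick subcategory of $\D^f(R)$ \emph{self-dual} if it contains $\RHom_R(M,R)$ whenever it contains $M$. Stevenson \cite[4.11]{St} showed that all thick subcategories are self-dual when $R$ is a regular ring modulo a regular sequence. Liu and Pollitz \cite[Theorem 1]{LP} extended this to every locally complete intersection ring.

Immediately after \cite[4.11]{St}, and following Dao and Takahashi \cite[Question 5.3]{DT}, Stevenson asks whether the converse holds, and if not, which class of rings the condition describes. Our main result gives the answer.

\begin{Thm}\label{t1}
For a commutative noetherian ring $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is locally complete intersection;
\item every thick subcategory of $\D^f(R)$ is self-dual;
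\item for each maximal ideal $\m$ and each $M$ in $\thick_{\D(R)}(R/\m)$, the Matlis dual of $M$ is in $\thick_{\D(R)}(M)$.
\end{enumerate}
\end{Thm}

The implication $(1)\Rightarrow(2)$ is the theorem of Liu and Pollitz, and we quote it. The new content is that no other ring satisfies (2), or even (3). There is no restriction on the residue fields, the characteristic or the Krull dimension. Stevenson posed his question for schemes, and that version is settled in Corollary \ref{scheme}.

The failure of self-duality need not be visible in the singularity category. Kimura \cite[1.4]{Ki} recently proved that over a finite dimensional Gorenstein local algebra with radical cube zero and embedding dimension at least three, the singularity category has no nonzero proper thick subcategories. Such a ring is not complete intersection, yet every thick subcategory containing the ring is self-dual. Our second result says that this cannot happen in the presence of an embedded deformation.

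\begin{Thm}\label{t2}
Let $(Q,\n)$ be a local ring, let $f\in\n^2$ be a nonzerodivisor, and assume $R=Q/(f)$ is Gorenstein. Then $R$ is complete intersection if and only if every thick subcategory of $\D^f(R)$ containing $R$ is self-dual.
\end{Thm}

In particular, a Gorenstein local ring $A$ is complete intersection exactly when all thick subcategories of the singularity category of $A[[z]]/(z^2)$ are self-dual.

The source of the asymmetry is as follows. Let $R$ be local with residue field $k$. The algebra $\Ext_R(k,k)$ is the enveloping algebra of the homotopy Lie algebra $\pi$, and duality acts on $\pi$ as multiplication by $-1$. Over a complete intersection the even part of $\pi$ sits in degree two, so this sign does not move homogeneous supports. Over any other ring there are nonzero elements $\alpha\in\pi^2$ and $\beta\in\pi^4$, and duality carries the cone of $\beta-\alpha^2$ to a shift of the cone of $\beta+\alpha^2$. We show in Section \ref{s:sign} that, when $2\neq0$ in $k$, these cones generate different thick subcategories.

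Since $\alpha$ and $\beta$ need not commute, the usual support theories do not apply. Section \ref{s:char} develops a substitute, modeled on the characteristic variety of a module over a ring of differential operators. In residue characteristic two the sign disappears and a different construction is needed. In Section \ref{s:two} we use the noncommutativity of $\pi$ to produce a system of differential equations unrelated to its transpose. Theorems \ref{t1} and \ref{t2} are deduced in Section \ref{s:main}.

\section{Background, Notation, and Terminology}

\subsection{(Locally) Complete Intersections}\label{ci}
A local ring is \emph{complete intersection} if its completion is a regular local ring modulo a regular sequence. A ring is \emph{locally complete intersection} if all of its localizations at primes are complete intersection. By \cite{Av75} it is enough to check maximal ideals.

\subsection{Thick and Serre Subcategories}\label{thick}
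For a DG algebra $A$, we write $\D(A)$ for the derived category of right DG $A$-modules and $\shift$ for its suspension. The smallest thick subcategory containing an object $Y$ is denoted $\thick_{\D(A)}(Y)$, or $\thick(Y)$. It consists of the direct summands of objects in the triangulated subcategory generated by $Y$.

We use the ghost lemma in the following form: if $Y$ is in $\thick(A)$, then for $n\gg0$ any composite $Y\to Y_1\to\cdots\to Y_n$ of morphisms that vanish in homology is zero. See \cite{ABIM} for background.

Suppose $(R,\m,k)$ is local, and let $K$ be the Koszul complex on a minimal generating set of $\m$. Then $\thick(k)$ consists of the complexes with finite length homology. Each element of $\m$ acts nilpotently on such a complex $M$, and hence $M$ is in $\thick(K\otimes_RM)$.

A \emph{Serre subcategory} of a module category is a full subcategory closed under submodules, quotients and extensions.

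\subsection{The Homotopy Lie Algebra}\label{pi}
Let $(R,\m,k)$ be local and let $\varepsilon\colon F=R\langle X\rangle\to k$ be an acyclic closure. Set
\[
\cE\coloneqq\Hom_R(F,F)\quad\text{and}\quad U\coloneqq\h(\cE)=\Ext_R(k,k).
\]
We grade $F$ homologically, and $\cE$ and $U$ cohomologically. Elements of $F$ are regarded as operators on $F$ by left multiplication. Let $\Der\subseteq\cE$ be the subcomplex of derivations compatible with divided powers. The following facts can be found in \cite[Sections 6.2, 6.3, 10.1 and 10.2]{IFR}.
\begin{enumerate}
\item The graded-commutative DG algebra $F$ is a minimal free resolution of $k$. In particular, $U^n=\Hom_R(F_n,k)$.
\item The complex $\Der$ is closed under graded commutators, squares of odd elements, and left multiplication by $F$. An element of $\Der$ is determined by its values on $X$.
\item The graded Lie algebra $\pi\coloneqq\h(\Der)$ embeds in $U$, and restriction to $X$ identifies $\pi^n$ with the dual of $kX_n$.
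\item The algebra $U$ is the enveloping algebra of $\pi$. For any ordered homogeneous basis of $\pi$, the \emph{normal monomials}, meaning the ordered monomials with no repeated odd element, form a basis of $U$.
\end{enumerate}
We also need Halperin's theorem \cite{Ha}; see also \cite[7.3.1]{IFR}.
\begin{enumerate}\setcounter{enumi}{4}
\item If $R$ is not complete intersection, then $\pi^n\neq0$ for all $n\geq1$.
\end{enumerate}

\subsection{Matlis Duality}\label{matlis}
Keep the notation of \ref{pi}. Let $\iota\colon k\to E$ be an injective hull and set $(-)^*=\Hom_R(-,E)$. The morphism
\[
\phi\colon F\to F^*,\qquad \phi(a)(b)=\iota\varepsilon(ab),
\]
is a quasi-isomorphism, since it is the composite $F\to k\cong k^*\to F^*$. Through $\phi$, Matlis duality induces a graded anti-automorphism $\tau$ of $U$. It is the antipode, as we now check.

\begin{lemma}\label{antipode}
For each $\zeta$ in $\pi$ one has $\tau(\zeta)=-\zeta$.
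\end{lemma}
\begin{proof}
Let $d\in\Der$ be a cycle representing $\zeta$. The Leibniz rule gives
\[
\big((d^*\phi+\phi d)(a)\big)(b)=\iota\varepsilon d(ab).
\]
The chain map $\iota\varepsilon d\colon F\to E$ is null-homotopic because $\Ext^{>0}_R(k,E)=0$. Composing a homotopy with the multiplication of $F$ and taking adjoints shows that $d^*\phi+\phi d$ is null-homotopic.
\end{proof}

\section{Characteristic Modules}\label{s:char}

Throughout this section $(R,\m,k)$ is local and the notation of \ref{pi} is in force. We fix a homogeneous basis $\zeta_0,\zeta_1,\ldots$ of $\pi$ in which $\alpha\coloneqq\zeta_0$ has even degree, and cycles $d_0,d_1,\ldots$ in $\Der$ representing it. Assign \emph{weights}
\[
w(\zeta_0)\in\{0,1\}\quad\text{and}\quad w(\zeta_i)=2\ \text{ for } i\geq1,
\]
and give $d_i$ the weight of $\zeta_i$. We write $\zeta^I$ for a normal monomial and $d^I$ for the corresponding operator. Their degree is denoted $|I|$, and their total weight $w(I)$.

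The first task is to realize the weight filtration of $U$ on the level of DG algebras.

\begin{chunk}\label{expand}
The operator $d^I$ vanishes on $F_j$ for $j<|I|$. By \ref{pi}(1), \ref{pi}(4) and Nakayama's lemma, the restrictions $d^I\colon F_j\to F_0=R$ with $|I|=j$ form a basis of $\Hom_R(F_j,R)$. By induction on $j$, each homogeneous element of $\cE$ therefore has a unique expansion
\[
\sum_I a_Id^I\qquad\text{with } a_I\in F.
\]
The sum may be infinite, but it is finite on each $F_j$. The coefficient $a_I$ depends only on the restriction of the operator to $F_{\leq|I|}$. The same induction, using \ref{pi}(2) and \ref{pi}(3), shows that each homogeneous element of $\Der$ has the form $\sum_l a_ld_l$.

Let $W_n\cE$ be the graded submodule of operators with $a_I=0$ whenever $w(I)>n$. Let $W_nU$ be the span of the $\zeta^I$ with $w(I)\leq n$.
\end{chunk}

\begin{lemma}\label{filtration}
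Each $W_n\cE$ is a subcomplex of $\cE$, and the inclusion induces an isomorphism $\h(W_n\cE)\cong W_nU$. Moreover, $W_m\cE\cdot W_n\cE\subseteq W_{m+n}\cE$.
\end{lemma}
\begin{proof}
As the $d^I$ are cycles, the boundary of $\sum a_Id^I$ is $\sum\del(a_I)d^I$. Thus $W_n\cE$ is a product of shifts of $F$, indexed by the $I$ with $w(I)\leq n$. This gives the first assertion.

Say that a family of operators of the same degree is \emph{summable} if almost all of its members vanish on any given $F_j$. Composition distributes over sums of summable families, and $W_n\cE$ is closed under such sums by \ref{expand}. So it suffices to show the following: a word in the $d_i$ and elements of $F$, whose letters $d_i$ have total weight at most $n$, lies in $W_n\cE$.

We induct on the number of letters $d_i$. The relation $d_ia=\pm ad_i+d_i(a)$ moves the elements of $F$ to the left, at the cost of words with fewer letters $d_i$ and no larger weight. Next, the commutator $[d_i,d_j]$ for $i\neq j$, and the square $d_i^2$ for $d_i$ odd, lie in $\Der$ and so have the form $\sum a_ld_l$. In both cases the two letters being replaced have total weight at least $2\geq w(d_l)$. Hence we may reorder the letters, and discard a word with a repeated odd letter, at the cost of summable families of words covered by the induction hypothesis. What remains is zero or has the form $ad^I$ with $w(I)\leq n$.
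\end{proof}

\begin{chunk}\label{G}
By Lemma \ref{filtration}, the union $\cD\coloneqq\bigcup_nW_n\cE$ is a filtered DG subalgebra of $\cE$. The inclusion $\cD\subseteq\cE$ is a quasi-isomorphism, and
\[
\h(\gr\cD)=\gr U\eqqcolon G.
\]
We use the same name for $\zeta_i$ and its class in $G$. The normal monomials form a basis of $G$. Since brackets, and squares of odd elements, lie in $\pi\subseteq W_2U$, the algebra $G$ is described as follows.
\begin{enumerate}
\item If $w(\alpha)=1$, then $G$ is the free graded-commutative algebra on $\pi$.
\item Suppose $w(\alpha)=0$. Let $\pi'$ be the span of the $\zeta_i$ with $i\geq1$, and let $B$ be the free graded-commutative algebra on $\pi'$. For degree reasons $\ad\alpha$ preserves $\pi'$, so it extends to a derivation $\delta$ of $B$. Then $G$ is the skew polynomial ring $B[\alpha;\delta]$, in which $\alpha b-b\alpha=\delta(b)$ for $b\in B$.
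\end{enumerate}
Here odd generators of a free graded-commutative algebra have square zero, in every characteristic.
\end{chunk}

\begin{chunk}\label{matrix}
A \emph{weighted matrix} is a finite matrix $\Theta=(\theta_{ij})$ over $U$, together with symbols $f_i$ for its rows and $e_j$ for its columns. Each symbol is assigned a degree and a weight, so that $\theta_{ij}$ has degree $|e_j|-|f_i|$ and lies in $W_{w(e_j)-w(f_i)}U$. Lifting the entries to cycles in $W_{w(e_j)-w(f_i)}\cE$, the rule $e_j\mapsto\sum_if_i\theta_{ij}$ defines morphisms
\[
\bigoplus_je_jF\to\bigoplus_if_iF\quad\text{and}\quad\bigoplus_je_j\cD\to\bigoplus_if_i\cD.
\]
Their cones are denoted $M(\Theta)$ and $Y(\Theta)$, respectively. The complex $M(\Theta)$ lies in $\thick_{\D(R)}(k)$, and the exact functor $\Hom_R(F,-)\colon\D(R)\to\D(\cD)$ sends it to $Y(\Theta)$, up to isomorphism.

The classes of the $\theta_{ij}$ in $\gr_{w(e_j)-w(f_i)}U$ define a map of right $G$-modules $\bigoplus e_jG\to\bigoplus f_iG$, the \emph{symbol} of $\Theta$. We call $\Theta$ \emph{regular} if its symbol is injective. In that case the cokernel of the symbol is the \emph{characteristic module} $\Ch(\Theta)$, which we view as an ungraded right $G$-module.
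\end{chunk}

\begin{chunk}\label{dual}
Let $\Theta^\tau$ be the transpose of the matrix $(\tau(\theta_{ij}))$. Lemma \ref{antipode} and Lemma \ref{filtration} show that $\tau$ preserves each $W_nU$, so $\Theta^\tau$ is weighted by negating all degrees and weights. Suppose that $k$ has characteristic two, or that all $e_j$ and $f_i$ have even degree, so that no Koszul signs occur. Dualizing the triangle that defines $M(\Theta)$ then gives
\[
M(\Theta)^*\simeq\shift^{-1}M(\Theta^\tau).
\]
\end{chunk}

The next theorem is our obstruction to the containment of thick subcategories. The last step of its proof is the classical comparison of two equivalent filtrations, familiar from the definition of characteristic varieties.

\begin{theorem}\label{criterion}
Let $\Theta$ and $\Theta'$ be regular weighted matrices. If $M(\Theta')$ is in $\thick_{\D(R)}(M(\Theta))$, then $\Ch(\Theta')$ is in the Serre subcategory of right $G$-modules generated by $\Ch(\Theta)$.
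\end{theorem}
\begin{proof}
Let $\mathcal A$ denote that Serre subcategory. By \ref{matrix}, the DG module $Y(\Theta')$ is in $\thick_{\D(\cD)}(Y(\Theta))$.

Call a DG $\cD$-module $Z$ \emph{weighted} if it is given with a finite basis $z_1,\ldots,z_r$ and integers $w_1,\ldots,w_r$ such that $\del z_j\in\sum_{i<j}z_iW_{w_j-w_i}\cE$. Such a module is semifree, and it is filtered by the subcomplexes $W_nZ=\sum_iz_iW_{n-w_i}\cE$. The cone $Y(\Theta)$ is weighted, and $\h(\gr Y(\Theta))=\Ch(\Theta)$ because $\Theta$ is regular.

A morphism $Z\to Z'$ in $\D(\cD)$ between weighted modules is represented by a chain map, and the matrix of this map has finitely many entries. After adding a large constant to the weights of $Z$, the map sends $W_nZ$ into $W_{n-1}Z'$ for all $n$. Its cone is then weighted, with associated graded module $\gr Z'\oplus\shift\gr Z$. It follows that every object of the triangulated subcategory generated by $Y(\Theta)$ is isomorphic to a weighted module $Z$ with $\h(\gr Z)$ in $\mathcal A$. In particular, there is such a $Z$ with a chain map
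\[
p\colon Z\to Y(\Theta')
\]
that is surjective in homology.

Set $H=\h(Y(\Theta'))$. It carries two filtrations compatible with that of $U$: let $H_n$ be the image of $\h(W_nY(\Theta'))$, and let $H'_n$ be the image of $\h(W_nZ)$ under $p$. Write $\gr H$ and $\gr'H$ for the associated graded $G$-modules.

The symbol of $\Theta'$ is injective. Hence $\Theta'$ is injective and strictly compatible with the filtrations on the free $U$-modules. So $H$ is the cokernel of $\Theta'$, the filtration $H_n$ is the quotient filtration, and $\gr H=\Ch(\Theta')$. On the other hand, $H'_n/H'_{n-1}$ is a quotient of the image of $\h(W_nZ)\to\h(\gr_nZ)$. Thus $\gr'H$ is a subquotient of $\h(\gr Z)$, and it lies in $\mathcal A$.

There is an integer $c$ such that
\[
H'_n\subseteq H_{n+c}\quad\text{and}\quad H_n\subseteq H'_{n+c}\qquad\text{for all }n.
\]
The first inclusion holds because the matrix of $p$ has finitely many entries. The second holds because $H_n=\sum_if_iW_{n-w(f_i)}U$ and each generator $f_i$ lies in some $H'_m$. Now consider the $G$-submodules
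\[
N^j\coloneqq\bigoplus_n\frac{(H_n\cap H'_{n+j})+H_{n-1}}{H_{n-1}}\subseteq\gr H.
\]
We have $N^j=0$ for $j<-c$ and $N^j=\gr H$ for $j\geq c$. Moreover,
\[
N^j/N^{j-1}\cong\bigoplus_n\frac{H_n\cap H'_{n+j}}{(H_{n-1}\cap H'_{n+j})+(H_n\cap H'_{n+j-1})}
\]
is a subquotient of $\gr'H$. Therefore $\Ch(\Theta')=\gr H$ is in $\mathcal A$.
\end{proof}

\section{Failure of Duality via Signs}\label{s:sign}

When the residue characteristic is not two, Theorem \ref{criterion} yields an explicit counterexample with only two nonzero homology modules. The elements $\alpha$ and $\beta$ below exist over every local ring that is not complete intersection, by \ref{pi}(5).

\begin{theorem}\label{odd}
Let $(R,\m,k)$ be local with $\operatorname{char}k\neq2$, and let $\alpha\in\pi^2$ and $\beta\in\pi^4$ be nonzero. If $M$ is the cone of $\beta-\alpha^2\colon\shift^{-4}k\to k$, then $M^*$ is not in $\thick_{\D(R)}(M\oplus M(\alpha))$.
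\end{theorem}
\begin{proof}
Extend $\alpha,\beta$ to a homogeneous basis of $\pi$ with $\zeta_0=\alpha$, and take $w(\alpha)=1$. By \ref{G}(1), $G$ is free graded-commutative, and $\alpha$ and $\beta$ are two of its polynomial generators. Consider
\[
\Theta=\begin{pmatrix}\beta-\alpha^2&0\\0&\alpha\end{pmatrix}\quad\text{and}\quad\Theta'=\begin{pmatrix}-\beta-\alpha^2\end{pmatrix},
\]
where $\pm\beta-\alpha^2$ has weight $2$ and $\alpha$ has weight $1$. Both matrices are regular. We have $M(\Theta)=M\oplus M(\alpha)$, while $M(\Theta')\simeq\shift M^*$ by Lemma \ref{antipode} and \ref{dual}.

The central element $s=\alpha(\beta-\alpha^2)$ annihilates $\Ch(\Theta)$. So each module in the Serre subcategory generated by $\Ch(\Theta)$ is annihilated by a power of $s$. However, $\Ch(\Theta')=G/(\beta+\alpha^2)$ is a nonzero free $k[\alpha]$-module, and $s$ acts on it as $-2\alpha^3$. Theorem \ref{criterion} completes the proof.
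\end{proof}

\section{Failure of Duality via Differential Modules}\label{s:two}

Throughout this section $(R,\m,k)$ is a local ring that is not complete intersection, and $k$ has characteristic two. Our goal is the following counterpart of Theorem \ref{odd}; its proof is at the end of the section.

\begin{theorem}\label{even}
There is an $M$ in $\thick_{\D(R)}(k)$ such that $M^*$ is not in $\thick_{\D(R)}(M)$. If $\chi\in\pi^2$ is nonzero and central, then $M$ can be chosen so that $M^*$ is not in $\thick_{\D(R)}(M\oplus M(\chi))$.
\end{theorem}

Now $\tau$ is the identity on $\pi$, so we must exploit the failure of $\pi$ to be nilpotent. Results like the next lemma go back to \cite{AH} and \cite{FHJLT}, and the second half of the proof is a version of the theorem in \cite{FHJLT} that $U$ has finite depth. We include the argument since we need it in characteristic two.

\begin{lemma}\label{engel}
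There is a homogeneous $\alpha\in\pi$ of even degree such that $\ad\alpha$ is not locally nilpotent on $\pi$.
\end{lemma}
\begin{proof}
Suppose not. We first show that $\Ext^i_U(k,U)=0$ for all $i$, where Ext is computed over graded right modules.

For every $r$ there are commuting nonzero elements $\alpha_1,\ldots,\alpha_r$ in $\pi$ of increasing even degrees. Indeed, given the first $r-1$, use \ref{pi}(5) to pick a nonzero element of higher even degree. Apply $\ad\alpha_1$ to it as often as possible without reaching zero, then do the same with $\ad\alpha_2$, and so on. The result is $\alpha_r$.

By \ref{pi}(4), $U$ is free on either side over the polynomial ring $A=k[\alpha_1,\ldots,\alpha_r]$. Let $a$ be a nonempty product of the $\alpha_i$. Then $\ad a$ is locally nilpotent on $U$, so the powers of $a$ form an Ore set. Thus $U_a=A[a^{-1}]\otimes_AU$ is a flat ring extension of $U$, and
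\[
\Ext_U(k,U_a)\cong\Ext_{U_a}(k\otimes_UU_a,U_a)=0.
\]
Let $\check C$ be the extended \v{C}ech complex of $A$ on $\alpha_1,\ldots,\alpha_r$. By the vanishing above, $\RHom_U(k,U)\simeq\RHom_U(k,\check C\otimes_AU)$. As $\check C\otimes_AU$ has cohomology only in degree $r$, we get $\Ext^i_U(k,U)=0$ for $i<r$. Since $r$ was arbitrary, the claim follows.

Let $K$ be as in \ref{thick}, and set $Y_0=\Hom_R(F,K^*)$. This object lies in $\thick_{\D(\cE)}(\cE)$ because $K^*$ has finite length homology. Also, $\h(Y_0)\cong(k\otimes_RK)^*$ is nonzero and finite dimensional, so $\Ext_U(\h(Y_0),U)=0$. Construct exact triangles
\[
P_j\to Y_j\to Y_{j+1}\to\shift P_j\qquad(j\geq0),
\]
where $P_j$ is a direct sum of shifts of $\cE$ and $\h(P_j)\to\h(Y_j)$ is surjective. Up to a shift, $\h(Y_j)$ is a $j$th syzygy of $\h(Y_0)$. Hence $\Ext^1_U(\h(Y_j),U)=0$.

Any morphism $\psi_0\colon Y_0\to\shift^s\cE$ vanishes in homology. Suppose $\psi_j\colon Y_j\to\shift^s\cE$ vanishes in homology. Then it factors through some $\psi\colon Y_{j+1}\to\shift^s\cE$, and $\h(\psi)$ extends to $\h(\shift P_j)$ by the vanishing of $\Ext^1$. Subtracting from $\psi$ the resulting composite $Y_{j+1}\to\shift P_j\to\shift^s\cE$ gives a factorization $\psi_{j+1}$ of $\psi_j$ that vanishes in homology.

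Thus $\psi_0$ factors through every $Y_0\to Y_n$, and so it is zero by the ghost lemma. It follows that $Y_0$ has no nonzero morphisms to objects of $\thick(\cE)$. This is absurd, as $Y_0$ is a nonzero object of that category.
\end{proof}

\begin{chunk}\label{setup}
Take $\zeta_0=\alpha$ as in Lemma \ref{engel}, and set $w(\alpha)=0$. If a nonzero central $\chi\in\pi^2$ is given, it is not a multiple of $\alpha$, and we take it to be one of the other basis elements. By \ref{G}(2) we have $G=B[\alpha;\delta]$, and $B$ is commutative because the characteristic is two.

The graded $k[\delta]$-module $\pi'$ is not torsion. Its quotient by the torsion submodule is torsion-free and bounded below, hence free. So there is a decomposition of graded $k[\delta]$-modules
\[
\pi'=k[\delta]\beta\oplus\pi'',
\]
where $\beta$ is homogeneous and all the elements $\beta_i\coloneqq\delta^i(\beta)$ are nonzero. The degree of $\beta$ may be even or odd.

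Let $S$ be the set of squares of nonzero elements of $\Sym(\pi'_{\rm even})$. The derivation $\delta$ kills squares, so $S$ consists of central nonzerodivisors of $G$. We have
\[
S^{-1}B=\Lambda\otimes_kP,
\]
where $\Lambda$ is the exterior algebra on $\pi''_{\rm odd}$, and $P$ is the subalgebra generated by $\pi''_{\rm even}$, the $\beta_i$, and the inverses of the elements of $S$. Both factors are stable under $\delta$. Set
\[
C\coloneqq S^{-1}\Sym(\pi''_{\rm even})[\beta_0^2,\beta_1^2,\ldots]\subseteq P.
\]
This is a field, and it is stable under $\delta$. For either parity of $\beta$, the squarefree monomials in the $\beta_i$ form a basis of $P$ over $C$.

Finally, a right $S^{-1}G$-module is the same as an $S^{-1}B$-module with an additive operator $\nabla$, given by the action of $\alpha$, that satisfies $\nabla(bv)=\delta(b)v+b\nabla(v)$.
\end{chunk}

\begin{chunk}\label{theta}
We now define the matrix. By \ref{pi}(5) there are nonzero elements $\gamma_1\in\pi^{|\alpha|+2}$ and $\gamma_2\in\pi^{|\alpha|+4}$. Set $q=|\beta|-2|\alpha|-|\gamma_1|$. Choose nonnegative integers with $a-a'=2-q$ and $b-b'=q$, and put
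\[
g=\gamma_1^{2a}\gamma_2^{2b}\quad\text{and}\quad h=\gamma_1^{2a'}\gamma_2^{2b'}.
\]
Then $g\alpha^8$ and $h\beta^4$ have the same degree and the same weight, both computed by adding over the factors. The classes of $g$ and $h$ in $G$ lie in $S$.

With indices in $\mathbb Z/8$, set
\[
(g_0,\ldots,g_7)=(g,1,1,1,1,1,1,1),\qquad(u_0,\ldots,u_7)=(\beta,\beta,\beta,1,\beta,1,1,h).
\]
Let $\Theta$ be the $8\times8$ matrix with $\theta_{jj}=g_j\alpha$, with $\theta_{j+1,j}=u_j$, and with all other entries zero. The prescribed entries form a single cycle through the rows and columns. So the agreement of $g\alpha^8$ and $h\beta^4$ is exactly what is needed to make $\Theta$ a weighted matrix in which these entries have their evident degrees and weights. The point of the construction is that the cyclic pattern of the four entries $\beta$ differs from its mirror image.

By Lemma \ref{antipode}, and since $g$ is central in $G$, the symbol of $\Theta^\tau$ is the transpose of the symbol of $\Theta$. Both symbols have the form $\operatorname{diag}(g_j)\alpha$ plus a matrix over $B$. Considering leading coefficients in $\alpha$ shows that $\Theta$ and $\Theta^\tau$ are regular. Division by a monic polynomial in $\alpha$ then gives
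\[
S^{-1}\Ch(\Theta)=\Lambda\otimes_kV\quad\text{and}\quad S^{-1}\Ch(\Theta^\tau)=\Lambda\otimes_kV',
\]
where $V$ and $V'$ are free $P$-modules with bases $(f_j)$ and $(f'_j)$, and
\[
\nabla f_j=\frac{u_j}{g_j}\,f_{j+1},\qquad\nabla f'_{j+1}=\frac{u_j}{g_{j+1}}\,f'_j.
\]
In these bases $\nabla=\delta+A_0+\beta A_1$, where $\delta$ acts on coordinates and $A_0,A_1$ are matrices over $C$. The matrix $A_1$ records the arrows with $j\in\{0,1,2,4\}$, and $A_0$ records the others.
\end{chunk}

The next lemma rests on a standard device from differential algebra: high derivatives of an element are linear in a new variable.

\begin{lemma}\label{closed}
Let $\nabla=\delta+A_0+\beta A_1$ act on $P^n$, where $A_0$ and $A_1$ are any matrices over $C$. Let $N\subseteq P^n$ be a $\nabla$-stable submodule that is the common kernel of a set of $P$-linear forms. Then $N$ is generated by $N_0\coloneqq N\cap C^n$, and $N_0$ is stable under $\delta+A_0$ and under $A_1$.
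\end{lemma}
\begin{proof}
For $m\geq-1$, let $P_m$ be the subring generated by $C$ and $\beta_0,\ldots,\beta_m$. Then $P_{m+1}=P_m\oplus\beta_{m+1}P_m$ and $\nabla(P_m^n)\subseteq P_{m+1}^n$.

Suppose $v=v_0+\beta_mv_1$ is in $N$, with $m\geq0$ and $v_0,v_1\in P_{m-1}^n$. Induction on $j$ gives
\[
\nabla^jv\equiv\beta_{m+j}v_1\pmod{P^n_{m+j-1}}.
\]
Let $\lambda$ be a linear form vanishing on $N$, and take $j$ so large that the coefficients of $\lambda$ lie in $P_{m+j-1}$. The coefficient of $\beta_{m+j}$ in $\lambda(\nabla^jv)=0$ is $\lambda(v_1)$. Hence $v_1$ is in $N$, and so is $v_0$. Induction on $m$ shows that $N_0$ generates $N$. For $v\in N_0$, applying what we have just proved to $\nabla v=(\delta+A_0)v+\beta_0A_1v$ gives the last assertion.
\end{proof}

\begin{proposition}\label{nomap}
Let $r\geq1$ and let $L\subseteq V^r$ be a $\nabla$-stable $P$-submodule. Every $P$-linear map $\Phi\colon L\to V'$ that commutes with $\nabla$ is zero.
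\end{proposition}
\begin{proof}
Let $J$ be the ideal of those $b\in P$ for which $b\Phi$ extends to a $P$-linear map $V^r\to V'$. We first show that the annihilator of $J$ is zero.

If $\Psi$ extends $b\Phi$, then $\nabla\Psi-\Psi\nabla$ is $P$-linear and extends $\delta(b)\Phi$. So $J$ is stable under $\delta$. Choose $\rho\geq0$ maximal such that
\[
\Delta=\det(\lambda_i(z_j))\neq0
\]
for some $z_1,\ldots,z_\rho\in L$ and some linear forms $\lambda_1,\ldots,\lambda_\rho$ on $V^r$; here $\Delta=1$ if $\rho=0$. Border this determinant with any $z\in L$ and any linear form. The result vanishes, and expanding it shows that there are linear forms $\mu_j$ on $V^r$ with
\[
\Delta z=\sum_j\mu_j(z)z_j\qquad\text{for all }z\in L.
\]
Applying $\Phi$ shows that $\Delta\in J$, so $J\neq0$. The annihilator of $J$ is therefore a proper $\delta$-stable ideal. By Lemma \ref{closed} with $n=1$, it is generated by elements of the field $C$. Hence it is zero.

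Now let $\Gamma\subseteq V^r\oplus V'$ be the graph of $\Phi$, and let $N$ be the common kernel of all linear forms that vanish on $\Gamma$. If $\lambda$ is such a form, then so is $\delta\lambda-\lambda\nabla$. It follows that $N$ is $\nabla$-stable, so Lemma \ref{closed} applies to it. For $b\in J$, with extension $\Psi$, the linear map $(v,v')\mapsto bv'-\Psi(v)$ vanishes on $\Gamma$ and hence on $N$. As $J$ has zero annihilator, we obtain
\begin{equation}\label{graph}\tag{$\dagger$}
N\cap(0\oplus V')=0.
\end{equation}

The entries of $A_1$ are killed by $\delta$, and $A_1^4=0$ on both $V$ and $V'$. So Lemma \ref{closed} shows that $N_0$ is stable under
\[
T\coloneqq A_1^3(\delta+A_0)A_1=A_1^3A_0A_1.
\]
On $V$, the image of $A_0A_1$ is spanned by $f_4$ and $f_6$, and $A_1^3$ kills both. Thus $T=0$ on $V^r$. On $V'$, the operator $T$ kills $f'_j$ for $j\neq5$, while $Tf'_5=f'_0$ by way of
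\[
f'_5\xmapsto{\ A_1\ }f'_4\xmapsto{\ A_0\ }f'_3\xmapsto{\ A_1^3\ }f'_0.
\]
Write $v'_j$ for the coefficient of $f'_j$ in $v'$. For $(v,v')\in N_0$, the element $T(v,v')=(0,v'_5f'_0)$ lies in $N$, so $v'_5=0$ by (\ref{graph}). Hence the coordinate $v'_5$ vanishes on all of $N$.

Suppose the coordinate $v'_j$ vanishes on $N$. Since
\[
(\nabla v')_j=\delta(v'_j)+\frac{u_j}{g_{j+1}}\,v'_{j+1},
\]
we get $u_jv'_{j+1}=0$ on $N$. On $N_0$ the coordinate $v'_{j+1}$ takes values in the field $C$, and $u_j\neq0$. So $v'_{j+1}$ vanishes on $N_0$, and therefore on $N$. Going once around $\mathbb Z/8$ shows that $\Gamma\subseteq N\subseteq V^r\oplus0$. That is, $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Set $M=M(\Theta)$, with $\Theta$ as in \ref{theta}. Suppose that $M^*$ is in $\thick(M)$ or, when $\chi$ is given, in $\thick(M\oplus M(\chi))$. The $1\times1$ matrix $\chi$ is regular, and $\Ch(\chi)=G/\chi G$ is killed by $\chi^2\in S$. Apply \ref{dual} and Theorem \ref{criterion}, using a block diagonal matrix in the second case, and then localize at $S$. In both cases, $\Lambda\otimes V'$ is in the Serre subcategory of $S^{-1}G$-modules generated by $\Lambda\otimes V$.

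Let $I$ be an injective hull of the $S^{-1}G$-module $\Lambda\otimes V'$. The exact functor $\Hom(-,I)$ is nonzero on $\Lambda\otimes V'$, so it is nonzero on $\Lambda\otimes V$. Restricting a nonzero map $\Lambda\otimes V\to I$ to the preimage of $\Lambda\otimes V'$, we obtain a submodule $L\subseteq\Lambda\otimes V$ and a nonzero $S^{-1}G$-linear map
\[
\Phi\colon L\to\Lambda\otimes V'.
\]

It remains to remove $\Lambda$. Grade it by cohomological degree, and set $L^n=L\cap(\Lambda^{\geq n}\otimes V)$. We claim that $\Phi(L^n)\subseteq\Lambda^{\geq n}\otimes V'$. Given $z\in L^n$, choose a finite dimensional graded subspace of $\pi''_{\rm odd}$ whose exterior algebra $\Lambda_0$ satisfies $z\in\Lambda_0\otimes V$ and $\Phi(z)\in\Lambda_0\otimes V'$. Let $t$ be the top degree of $\Lambda_0$. Then $z$ is killed by $\Lambda_0^{>t-n}$, and hence so is $\Phi(z)$. By Poincar\'e duality in $\Lambda_0$, this forces $\Phi(z)\in\Lambda^{\geq n}\otimes V'$.

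Since $\Phi\neq0$, there is a largest $s\geq0$ with $\Phi(L^n)\subseteq\Lambda^{\geq n+s}\otimes V'$ for all $n$. For some $n$, the induced map
\[
L^n/L^{n+1}\longrightarrow\Lambda^{n+s}\otimes V'
\]
is nonzero, and its source is a submodule of $\Lambda^n\otimes V$. The derivation $\delta$ strictly raises degrees in $\Lambda$. So on these subquotients $\nabla$ acts only through the factors $V$ and $V'$, and they are finite direct sums of copies of $V$ and of $V'$. Projecting to a suitable copy of $V'$ contradicts Proposition \ref{nomap}.
\end{proof}

\section{Characterizations of Complete Intersections}\label{s:main}

We can now prove the results from the introduction. By \ref{pi}(5), Theorems \ref{odd} and \ref{even} together cover every local ring that is not complete intersection.

\begin{chunk}\label{local}
Let $\m$ be a maximal ideal of $R$ such that $R_\m$ is Gorenstein of dimension $d$, and let $E$ be the injective hull of $R/\m$. For $M$ in $\thick_{\D(R)}(R/\m)$, local duality gives
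\[
\RHom_R(M,R)\simeq\shift^{-d}\Hom_R(M,E).
\]
\end{chunk}

\begin{proof}[Proof of Theorem \ref{t1}]
The implication $(1)\Rightarrow(2)$ is \cite[Theorem 1]{LP}.

$(2)\Rightarrow(3)$: Let $\m$ be a maximal ideal. By assumption $\RHom_R(R/\m,R)$ is in $\D^f(R)$, so $R_\m$ is Gorenstein. Now (3) follows from (2) and \ref{local}.

$(3)\Rightarrow(1)$: Suppose (1) fails. By \ref{ci}, there is a maximal ideal $\m$ such that $R_\m$ is not complete intersection. Theorem \ref{odd} or Theorem \ref{even} provides an $M$ in $\thick_{\D(R_\m)}(R/\m)$ whose Matlis dual $M^*$ is not in $\thick_{\D(R_\m)}(M)$. Viewed over $R$, the complex $M$ is in $\thick_{\D(R)}(R/\m)$. If $M^*$ were in $\thick_{\D(R)}(M)$, then localizing at $\m$ would give a contradiction. So (3) fails.
\end{proof}

The same construction answers the question in \cite{St} as it was posed there.

\begin{corollary}\label{scheme}
Let $\mathfrak X$ be a noetherian separated Gorenstein scheme. Assume that each thick subcategory of $\D^b(\operatorname{coh}\mathfrak X)$ that is closed under tensoring with perfect complexes is stable under $\mathsf R\mathcal{H}om(-,\mathcal O_{\mathfrak X})$. Then every local ring of $\mathfrak X$ is complete intersection.
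\end{corollary}
\begin{proof}
By \ref{ci} it suffices to treat the local ring $R$ at a closed point $x$. If $R$ is not complete intersection, take $M$ from Theorem \ref{odd} or Theorem \ref{even}. The objects whose stalk at $x$ lies in $\thick_{\D(R)}(M)$ form a thick subcategory closed under tensoring with perfect complexes. The derived direct image of $M$ along $\Spec R\to\mathfrak X$ lies in $\thick(k(x))$ and has stalk $M$, so it belongs to this subcategory. By \ref{local}, its dual does not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $R$ is complete intersection, apply \cite[Theorem 1]{LP}. Assume that it is not, and let $k$ be its residue field. As $f$ is a nonzerodivisor, there is an exact triangle
\[
\shift k\longrightarrow R\ot_Qk\longrightarrow k\xrightarrow{\ \chi\ }\shift^2k
\]
in $\D(R)$. Up to a unit, $\chi$ is the value on $k$ of the cohomology operator defined by $f$. Because $f\in\n^2$, it is a nonzero central element of $\pi^2$; see \cite{Av89} and \cite{AS}. By Theorem \ref{odd} with $\alpha=\chi$, or by Theorem \ref{even}, there is an $M$ in $\thick(k)$ with $M^*$ not in $\thick(M\oplus M(\chi))$.

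The Koszul complex $K$ of $R$ is $R\ot_QK^Q$, where $K^Q$ is the Koszul complex on a minimal generating set of $\n$. Since $K^Q$ is in $\thick_{\D(Q)}(k)$, the triangle above shows that $K$ is in $\thick(M(\chi))$.

Suppose $M^*$ were in $\thick(M\oplus R)$. Then $K\otimes_RM^*$ would be in $\thick(M\oplus K)$, and so would $M^*$, by \ref{thick}. This places $M^*$ in $\thick(M\oplus M(\chi))$, a contradiction. By \ref{local}, the subcategory $\thick(M\oplus R)$ is not self-dual.
\end{proof}

\begin{remark}
In Theorem \ref{t2}, one may replace $M$ by a maximal Cohen--Macaulay module that agrees with it in the singularity category. So the failure of self-duality there is witnessed by a module. The examples constructed for Theorem \ref{t1} are complexes, and we do not know whether a module can always be used in that setting.
\end{remark}

\end{document}
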